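# Exact Traveling Solitons in Nonlinear Left-Handed Metamaterials

Claude

*Autonomous unpublished manuscript*

**Abstract.** The moving solitons of the nonlinear left-handed transmission line have so far been obtained from a formal nonlinear Schrödinger (NLS) reduction and followed numerically for finite times. We prove that the lattice itself has exact solitons, which travel forever without radiating. Let $g$ be the ratio of shunt to series capacitance. At the speeds $c_m=1/(m\pi\sqrt g)$, and for $g$ above an explicit threshold $g_m$ (with $g_1\approx0.80$), the only resonant linear wave is the uniform mode, which puts no voltage across the nonlinear capacitors. When the capacitance grows with voltage, this yields an exponentially localized bright soliton for every $g>g_m$, with an amplitude that is unbounded as $g$ increases. Near the threshold, the NLS bright soliton continues to an exact solution. When the capacitance decreases with voltage, as in barium strontium titanate (BST) films, the NLS dark soliton does so instead. For arbitrary $g$ and a dense set of focusing carriers, we obtain exact solutions on long rings that follow the NLS bright soliton for all time. Finally, we give traveling extreme waves with any prescribed ratio of peak to background.

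## I. INTRODUCTION

Left-handed (LH) metamaterials are engineered media whose effective permittivity and permeability are both negative, so that wave fronts and energy move in opposite directions. The simplest transmission line with this property is a ladder of series capacitors and shunt inductors [1]. Voltage-dependent capacitors make the ladder nonlinear, and pulses and envelope solitons have been observed in such lines [2,3].

Shen *et al.* [4] studied the case of a symmetric capacitance. They derived an NLS equation by a multiscale expansion and used its solutions as initial data for the lattice. In simulations with $g=0.056$, bright and dark solitons survived over the integration time, larger bright solitons lost more energy to radiation, and rogue waves broke up. Koukouloyannis *et al.* [5] then computed standing breathers of the same lattice for $g=3$, a value appropriate to microwave resonator arrays. They found that kicked breathers become pinned as their amplitude grows, and they listed dark states for a decreasing capacitance as an open problem. Neither work shows that a moving soliton exists.

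Rigorous results for other lattices explain the difficulty. The NLS approximation is justified for times of order $\epsilon^{-2}$, where $\epsilon$ is the amplitude [6]. Exact moving solutions of Klein–Gordon chains have been constructed at small amplitude, but they carry non-decaying tails, because a moving structure always resonates with an optical band [7,8]. Tail-free waves are known in acoustic chains, where they outrun all linear waves [9], and in lattices designed around a given profile [10]. They have also been computed at isolated velocities in saturable lattices [11].

The closest precedent for our approach is the anti-resonance of Kevrekidis, Stefanov and Xu [12]; see also Ref. [13]. In their mass-in-mass chain, a zero of a Fourier symbol cancels a resonant pole. Their existence proof uses a positive convolution kernel and produces positive pulses.

In the present work, we show that a cancellation of this kind is built into the LH line, and that it produces oscillatory solitons without tails. The operator that arises is neither positive nor smoothing, so a different existence proof is needed. The resulting bright solitons exist on an unbounded interval of $g$, need no tuning of the nonlinearity, and reach amplitudes far outside the NLS regime. For $g=3$ there are exact solitons with two different speeds. The tail-free construction does not reach $g=0.056$; for such values we prove a weaker all-time statement on rings.

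The paper is organized as follows. Section II presents the model, selects the speeds and derives a profile equation. Section III constructs the exact solutions. Section IV summarizes the results and lists what remains open.

## II. THE MODEL AND ITS ANALYTICAL CONSIDERATION

Let $V_n$ be the voltage at node $n$, let $U_n=V_{n-1}-V_n$, and let $q(U)$ be the charge on a series capacitor. In the units of Ref. [4], Kirchhoff's laws give

$$\frac{d^2}{dt^2}\big[q(U_n)-q(U_{n+1})-gV_n\big]=V_n. \tag{1}$$

We take $q$ odd and write $q(U)=U+N(U)$, with $N(U)=\beta U^3+O(U^5)$. The equation simulated in Refs. [4,5] has $N(U)=U^3$. The BST capacitance quoted in Ref. [4], however, decreases with voltage and corresponds to $\beta=-1$. We therefore treat both signs.

Put $S(k)=4\sin^2(k/2)$. A carrier $e^{i(\omega t-kn)}$, with $0<k<\pi$, has the following frequency and NLS coefficients [4]:

$$\omega=(g+S)^{-1/2},\qquad P=-\tfrac12\omega'',\qquad Q=-\tfrac32\beta\omega^3S^2 .$$

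The NLS equation is focusing when $PQ>0$. We will use

$$d=\frac{\omega''}{\omega^3S},\qquad \rho=\sqrt{\frac{2|d|}{3|\beta|}}=2\sin\frac k2\,\sqrt{\frac{2|P|}{|Q|}} . \tag{2}$$

In terms of $U_n$, the bright and dark NLS solitons of inverse width $\epsilon$ have envelopes $2\epsilon\rho\,\mathrm{sech}$ and $2\epsilon\rho\tanh$.

We seek exact solutions of the form

$$V_n(t)=\sigma^nF(\xi),\qquad \xi=n+ct,\qquad \sigma=\pm1,\quad c>0. \tag{3}$$

Their mirror images travel in the opposite direction. Here $U_n=\sigma^nu(\xi)$, with $u(\xi)=\sigma F(\xi-1)-F(\xi)$. For a localized profile, the Fourier transform of Eq. (1) gives

$$\big[1-c^2\kappa^2(g+S_\sigma)\big]\hat u=c^2\kappa^2S_\sigma\,\widehat{N(u)},\qquad S_\sigma(\kappa)=2-2\sigma\cos\kappa .$$

The bracket always has a positive root. Each root imposes the additional condition $\widehat{N(u)}(\kappa)=0$, unless $S_\sigma$ vanishes there. This exception requires $\kappa=m\pi$ for an integer $m\ge1$, together with

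$$\sigma=(-1)^m,\qquad c=c_m=\frac1{m\pi\sqrt g}. \tag{4}$$

Physically, the resonant wave is then the mode $k=0$, for which $U_n\equiv0$. Under Eq. (4) we have $S_\sigma(\kappa)=S(m\pi-\kappa)$ and

$$1-c^2\kappa^2(g+S_\sigma)=c^2(m^2\pi^2-\kappa^2)\,\big(g-\mu(\kappa)\big),\qquad \mu(\kappa)=\frac{\kappa^2S_\sigma(\kappa)}{m^2\pi^2-\kappa^2}. \tag{5}$$

The function $\mu$ is entire and even. It is nonnegative for $|\kappa|\le m\pi$ and nonpositive for other real $\kappa$. Define

$$g_m=\max_{\kappa\in\mathbb R}\mu(\kappa).$$

Waves of the form (3) are thus free of additional conditions exactly when Eq. (4) holds and $g>g_m$.

**Lemma 1.** *We have $g_1<1$ and $g_m<m\pi$. The maximum of $\mu$ is attained only at two points $\pm\kappa_*$. For $g=g_m$, the carrier $k_*=m\pi-\kappa_*$ lies in $(0,\pi)$ and satisfies*

$$\omega(k_*)=c_m\kappa_*,\qquad \omega'(k_*)=-c_m,\qquad d(k_*)=-\frac{\mu''(\kappa_*)}{2g_m}>0 .$$

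*Proof.* On $(0,m\pi)$, the factor $\kappa^2/(m^2\pi^2-\kappa^2)$ increases and $S_\sigma$ is $2\pi$-periodic. The maximum therefore lies where $k=m\pi-\kappa\in(0,2\pi)$. There,

$$(\ln\mu)''=-\frac1{2\sin^2(k/2)}+\frac1{k^2}-\frac2{\kappa^2}+\frac1{(m\pi+\kappa)^2}<0,$$

so the maximum is unique and nondegenerate.

For $g=g_m$, the left side of Eq. (5), which is $1-c^2\kappa^2/\omega^2(m\pi-\kappa)$, has a double zero at $\kappa_*$. This gives the first two identities, and $\omega'(k_*)<0$ gives $k_*<\pi$. The coefficients of $(\kappa-\kappa_*)^2$ on the two sides of Eq. (5) are $\omega''/\omega$ and $-\omega^2S\mu''/(2g_m)$, which gives the third identity.

Finally, $S(k)\le2k$ implies $\mu\le2\kappa^2/(m\pi+\kappa)<m\pi$. For $m=1$, put $x=\kappa^2/\pi^2\in(0,1)$. The product formula for the cosine gives $\cos(\kappa/2)<1-x$, so $\mu<4x(1-x)\le1$. ∎

Maximizing the elementary function $\mu$ gives $g_1\approx0.80$ with $k_*\approx1.06$, and $g_2\approx2.57$ with $k_*\approx1.62$.

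The natural unknown is the charge $y=q(u)$. Let $K(s)=m\pi\sin(m\pi|s|)$ for $|s|\le1$, and $K=0$ otherwise. Then $\hat K=m^2\pi^2S_\sigma/(m^2\pi^2-\kappa^2)$, so $\mu=\hat K-S_\sigma$. Writing $\mu(D)$ for the operator with symbol $\mu$, we arrive at the profile equation

$$g\,q^{-1}(y)=\mu(D)y=\sigma y(\xi+1)-2y(\xi)+\sigma y(\xi-1)+(K*y)(\xi). \tag{6}$$

**Lemma 2.** *Let $y$ solve Eq. (6), with values in a compact interval on which $q^{-1}$ is smooth and $(q^{-1})'\ge\lambda>0$. Then $y$ is smooth and $\|y'\|_\infty\le\|K'\|_1\|y\|_\infty/(g\lambda)$. Moreover,*

$$gF(\xi)=y(\xi)-\sigma y(\xi+1)-m\pi\int_0^1\sin(m\pi s)\,y(\xi+s)\,ds \tag{7}$$

*defines through Eqs. (3) and (4) a solution of Eq. (1), with $u=q^{-1}(y)$.*

*Proof.* For $z=y(\cdot+h)-y$, Eq. (6) gives

$$(g\lambda+2)\|z\|_\infty\le2\|z\|_\infty+|h|\,\|K'\|_1\|y\|_\infty ,$$

which is the Lipschitz bound. Next, regard $\xi\mapsto(y(\xi+n))_n$ as a curve in $\ell^\infty$. The map $(y_n)\mapsto(gq^{-1}(y_n)+2y_n-\sigma y_{n+1}-\sigma y_{n-1})$ has a diagonally dominant, hence invertible, derivative. Since $K*y$ has one more derivative than $y$, the inverse function theorem gives smoothness by induction.

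Call the integral in Eq. (7) $I(\xi)$. Two integrations by parts give $I''+m^2\pi^2I=m\pi[y-\sigma y(\cdot+1)]$, that is, $I''=m\pi gF$. Substituting $s\to1-s$ in $I(\xi-1)$ gives $g[\sigma F(\xi-1)-F(\xi)]=\mu(D)y$, so $u=q^{-1}(y)$. The bracket in Eq. (1) therefore equals $\sigma^nm\pi I$. Its second time derivative is $\sigma^nc_m^2m^2\pi^2gF=V_n$. ∎

## III. EXACT SOLUTIONS

### A. Bright soliton of arbitrary amplitude

In this subsection $N$ is smooth, odd and strictly increasing, and for some $\gamma>2$

$$UN(U)\ge\gamma\int_0^UN(s)\,ds\qquad\text{for all }U. \tag{8}$$

Examples are $q=U+U^3$ and $q=\sinh U$.

**Theorem 1.** *For every $m\ge1$ and every $g>g_m$, Eq. (1) has a nonzero smooth solution*

$$V_n(t)=(-1)^{mn}F(n+c_mt),\qquad |F(\xi)|\le Ce^{-b|\xi|},\quad b>0 .$$

*It satisfies $\max N(u)/u\ge g/g_m-1$. In particular, for the lattice of Ref. [4],*

$$\max_t|U_n(t)|\ge\sqrt{g/g_m-1}\qquad\text{at every }n .$$

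By Lemma 1, there is a moving soliton whenever $g\ge1$, and there are solitons with at least $\lfloor g/\pi\rfloor$ different speeds. For $g=3$ the theorem gives the speeds $c_1\approx0.184$ and $c_2\approx0.092$, and the first soliton has amplitude above $1.6$.

The proof combines convex duality [14] with periodic approximation [15]. We use the mountain pass theorem [16] in the following form. Let $J$ be a $C^1$ functional on a Hilbert space that satisfies the Palais–Smale condition and $J(0)=0$. Suppose $J$ has a positive lower bound on a sphere about $0$ and is negative at a point $e$ outside it. Then $J$ has a critical value in $(0,\max_{0\le t\le1}J(te)]$.

*Proof.* Equation (6) is equivalent to

$$u=R(D)N(u),\qquad R=\frac{\mu}{g-\mu},\qquad -1<R\le\frac{g_m}{g-g_m}.$$

Let $H(z)=\int_0^zN^{-1}$ and $\gamma'=\gamma/(\gamma-1)<2$. By Eq. (8), $N(U)/U$ tends to $0$ as $U\to0$ and to infinity as $|U|\to\infty$. Thus $H$ is even and convex, $H'$ grows at most linearly, and $H(z)/z^2\to\infty$ as $z\to0$. The identity $H(N(u))=uN(u)-\int_0^uN$ and Eq. (8) also give

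$$zH'(z)\le\gamma'H(z),\qquad H(tz)\le t^{\gamma'}H(z)\quad(t\ge1). \tag{9}$$

*Step 1: an antiperiodic problem.* Let $L$ be an even integer. On real functions with $z(\xi+L)=-z(\xi)$, with the norm of $L^2(0,L)$, define the $C^1$ functional

$$J(z)=\int_0^LH(z)\,d\xi-\tfrac12\langle z,Rz\rangle .$$

The allowed wavenumbers $(2j+1)\pi/L$ avoid $\pi\mathbb Z$, so $S_\sigma$ takes finitely many values on them, all positive. Write $R=R_+-R_-$, where $R_+\ge0$ acts on the finitely many modes with $|\kappa|<m\pi$. On the other modes $-\mu\ge S_\sigma$, so $R_-$ has a positive lower bound there. Hence

$$\langle z,R_+z\rangle\le C_L\|z\|_1^2,\qquad \|z\|_2^2\le C_L\big(\|z\|_1^2+\langle z,R_-z\rangle\big). \tag{10}$$

Jensen's inequality gives $\int H(z)\ge LH(\|z\|_1/L)$. For small $z$, this exceeds any given multiple of $\|z\|_1^2$. By Eq. (10), $J(z)\ge\|z\|_2^2/C_L'$ near $0$.

Now suppose that $J(z_j)$ is bounded and $J'(z_j)\to0$. By Eq. (9),

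$$(1-\gamma'/2)\int H(z_j)\le J(z_j)-\tfrac12\langle J'(z_j),z_j\rangle ,$$

so $\|z_j\|_1\le C_L+o(\|z_j\|_2)$. Also $\langle z_j,R_-z_j\rangle\le2J(z_j)+\langle z_j,R_+z_j\rangle$. Equation (10) then bounds $\|z_j\|_2$.

Pass to a weak limit $z$ and set $\zeta_j=z_j-z$. Since $H'$ is monotone,

$$\langle\zeta_j,R_-\zeta_j\rangle\le\langle J'(z_j)-J'(z),\zeta_j\rangle+\langle\zeta_j,R_+\zeta_j\rangle\to0 .$$

The finitely many low modes of $\zeta_j$ also tend to zero. Thus $z_j\to z$, and the Palais–Smale condition holds.

*Step 2: a uniform bound on the level.* From now on, constants do not depend on $L$. Choose a nonzero real Schwartz function $z_0$ whose transform is supported where $R>0$, and let $z_L=\sum_j(-1)^jz_0(\cdot+jL)$. These functions are bounded in $L^1(0,L)$ and in $L^\infty$. Moreover, $\langle z_L,Rz_L\rangle$ is a Riemann sum for $(2\pi)^{-1}\int R|\hat z_0|^2>0$. Hence, for large $L$,

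$$J(tz_L)\le C\max(1,t^{\gamma'})-t^2/C .$$

The mountain pass theorem gives a critical point $z$ with $0<J(z)\le C$. The function $u=N^{-1}(z)$ is nonzero and solves $u=RN(u)$. By Eq. (9),

$$\Big(\frac1{\gamma'}-\frac12\Big)\int_0^LuN(u)\,d\xi\le J(z)\le C. \tag{11}$$

*Step 3: the limit $L\to\infty$.* Since $|q(u)|\le C(1+uN(u))$, Eq. (11) bounds $\|K*y\|_\infty$ uniformly. For fixed $\xi$, the numbers $|y(\xi+n)|$ take finitely many values. At an $n$ where they are largest, $2y-\sigma y(\cdot+1)-\sigma y(\cdot-1)$ has the sign of $y$ or vanishes. Equation (6) therefore gives $g\|u\|_\infty\le\|K*y\|_\infty\le C$. By Lemma 2, the solutions are uniformly Lipschitz.

They are also uniformly nontrivial, because

$$\int uN(u)=\langle N(u),RN(u)\rangle\le\frac{g_m}{g-g_m}\,\max\frac{N(u)}u\int uN(u).$$

Translate each solution so that $N(u(0))/u(0)\ge g/g_m-1$. This keeps $u(0)$ away from zero. A subsequence converges locally uniformly. The limit obeys the same inequality, and it solves Eq. (6), which has finite range. It is Lipschitz and has $\int_{\mathbb R}uN(u)<\infty$, so $u\to0$ as $|\xi|\to\infty$.

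*Step 4: exponential decay.* The function $\mu$ and its derivative are bounded on horizontal strips, and $g-\mu\ge g-g_m$ on the real axis. So $1/(g-\mu)$ is analytic and bounded in a thin strip. There it equals the periodic function $1/(g+S_\sigma)$ plus a term $O(\kappa^{-2})$. By a contour shift, the first part is the transform of exponentially decaying masses at the integers, and the second is the transform of an exponentially decaying function.

Hence $u=\varrho*N(u)$ for a measure $\varrho$ with $C_1=\int e^{b|\xi|}d|\varrho|<\infty$ for some $b>0$. The weight $\chi=\min(e^{b|\xi|},M)$ satisfies $\chi(\xi)\le e^{b|\xi-\xi'|}\chi(\xi')$. Outside a bounded interval, $|N(u)|\le|u|/(2C_1)$. Therefore

$$\|\chi u\|_\infty\le C_1\|\chi N(u)\|_\infty\le\tfrac12\|\chi u\|_\infty+C,$$

with $C$ independent of $M$. Letting $M\to\infty$ and applying Lemma 2 completes the proof. ∎

### B. Bright and dark solitons in the NLS limit

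We now let $q$ be any odd function that is analytic near $0$ and has $\beta\neq0$. This includes the untruncated BST law. The quantities $d$ and $\rho$ are evaluated at $g=g_m$ and $k=k_*$. There $P<0$, so the NLS equation is focusing for $\beta>0$ and defocusing for $\beta<0$.

**Theorem 2.** *Let $m\ge1$ and let $\epsilon>0$ be small. In each of the following cases, Eq. (1) has a smooth solution of the form (3), (4). The estimates hold for all $n$ and $t$.*

*(a) If $\beta>0$ and $g=g_m(1+d\epsilon^2)$, then*

$$U_n=2\epsilon\rho\,\mathrm{sech}(\epsilon\xi)\cos(\kappa_*c_mt-k_*n)+O\big(\epsilon^2e^{-\epsilon|\xi|/2}\big).$$

*(b) If $\beta<0$ and $g=g_m(1-2d\epsilon^2)$, then*

$$U_n=2\epsilon\rho\tanh(\epsilon\xi)\sin(\kappa_*c_mt-k_*n)+O(\epsilon^2).$$

*As $\xi\to\pm\infty$, this solution converges exponentially to exact periodic wavetrains of wavenumber $k_*$, with no additional ripples.*

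The leading terms are the NLS solitons used in Ref. [4]. The bright/dark alternative is the one familiar from the reversible 1:1 resonance in ordinary differential equations [17]. Our proof rescales a Fourier multiplier, in the spirit of Ref. [18], and treats the asymptotic phase as an unknown, as in Ref. [19].

*Proof.* Put $X=\epsilon\xi$, $\theta=\kappa_*\xi$ and $y=\epsilon\rho w$. Equation (6) becomes

$$w=T_\epsilon h_\epsilon(w),\qquad \hat T_\epsilon=\frac{d\epsilon^2}{1+d\epsilon^2-\mu/g_m},\qquad h_\epsilon(w)=\frac{(1+d\epsilon^2)w-(g/g_m)\,q^{-1}(\epsilon\rho w)/(\epsilon\rho)}{d\epsilon^2}.$$

By Eq. (2), $h_\epsilon=h_0+O(\epsilon^2)$. Here $h_0=\frac23w^3$ in case (a), and $h_0=3w-\frac23w^3$ in case (b). The corresponding approximate solutions are

$$w_0=2\,\mathrm{sech}X\cos\theta\qquad\text{and}\qquad w_0=2\tanh X\sin\theta .$$

*Step 1: the kernel.* By Lemma 1 and Rouché's theorem, $\hat T_\epsilon$ has exactly four poles in a fixed thin strip $|\mathrm{Im}\,\kappa|\le b$. The upper two lie at $\pm\kappa_*+i\epsilon+O(\epsilon^2)$ and have residues $\epsilon/(2i)+O(\epsilon^2)$. The lower two are their conjugates.

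Subtract from $\hat T_\epsilon$ the periodic function $d\epsilon^2/(1+d\epsilon^2+S_\sigma/g_m)$, which is the transform of masses $O(\epsilon^2e^{-b|n|})$ at the integers. The remainder is $O(\epsilon^2/(1+|\kappa|^2))$ on the edges of the strip. A contour shift shows that its kernel is

$$\epsilon e^{-\epsilon|\xi|}\cos\kappa_*\xi+O\big(\epsilon^2e^{-3\epsilon|\xi|/4}\big).$$

Let $E=\frac12e^{-|X|}$, so that convolution with $E$ in $X$ inverts $1-\partial_X^2$. We have shown that $T_\epsilon f=T_0f+r_\epsilon*f$, where

$$T_0f=\cos\theta\;E*(2f\cos\theta)+\sin\theta\;E*(2f\sin\theta),\qquad \int e^{\epsilon|\xi|/2}\,d|r_\epsilon|=O(\epsilon). \tag{12}$$

*Step 2: the spaces.* Let $Y$ consist of the continuous functions with finite norm $\sup e^{|X|/2}|v|$, and let $Y_e$ be its subspace of even functions. With $\eta_\pm=(1\pm\tanh X)/2$, let $\mathcal B$ consist of the functions

$$\eta_+p_+(\theta)+\eta_-p_-(\theta)+v,$$

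where $p_\pm$ are continuous and $2\pi$-periodic and $v\in Y$. The norm is $\|p_+\|_\infty+\|p_-\|_\infty+\|v\|_Y$. All constants below are independent of $\epsilon$.

Since $\eta_+\eta_-\in Y$, multiplication is bounded on $\mathcal B$. Summing power series shows that $h_\epsilon-h_0=O(\epsilon^2)$, together with two derivatives, on bounded subsets of $\mathcal B$. Furthermore,

$$|\eta_\pm(X)-\eta_\pm(X')|\le e^{-|X|/2}e^{|X-X'|/2}.$$

Hence convolution with a measure $r$ acts on $\mathcal B$ with norm at most $C\int e^{\epsilon|\xi|/2}d|r|$, and it acts separately on $p_+$ and $p_-$. In particular, $T_\epsilon=T_0+O(\epsilon)$ on $\mathcal B$. Finally, one integration by parts gives, for integers $j\ne0$,

$$\|E*(a(X)e^{ij\theta})\|_{\mathcal B}\le C\epsilon\,(\|a\|_{\mathcal B}+\|a'\|_{\mathcal B}). \tag{13}$$

*Step 3: the background in case (b).* On periodic functions of $\theta$, convolution with $E$ equals the mean up to $O(\epsilon^2)$. So $T_\epsilon=\Pi+O(\epsilon)$ on $C^2$ periodic functions, where $\Pi$ projects onto the first harmonic.

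The equation $p=\Pi h_0(p)$ has the solution $2\sin\theta$. It is nondegenerate among odd functions, because $\Pi[h_0'(2\sin\theta)\sin\theta]=-3\sin\theta$. The implicit function theorem gives an odd periodic solution $p=2\sin\theta+O(\epsilon)$, in $C^2$, of $p=T_\epsilon h_\epsilon(p)$. Its translates and reflections are also solutions.

*Step 4: the residual.* Take $v\in Y_e$, and in case (b) also a phase $\phi\in\mathbb R$. Set

$$\text{(a)}\quad w=w_0+v,\qquad\qquad\text{(b)}\quad w=\eta_+p(\phi+\theta)+\eta_-p(\phi-\theta)+v .$$

Write $x=v$ or $x=(\phi,v)$, and let $\Phi(x)=w-T_\epsilon h_\epsilon(w)$. The periodic parts of $\Phi$ vanish by Step 3, so $\Phi(x)\in Y_e$. The derivative of $\Phi$ is Lipschitz near $0$, uniformly in $\epsilon$.

At $x=0$ we have $w=w_0+O(\epsilon)$ in $\mathcal B$. The first harmonic of $h_0(w_0)$ is $4\,\mathrm{sech}^3X\cos\theta$ in case (a), and $(6\tanh X-4\tanh^3X)\sin\theta$ in case (b). Now

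$$(1-\partial_X^2)\,\mathrm{sech}=2\,\mathrm{sech}^3,\qquad(1-\partial_X^2)\tanh=3\tanh-2\tanh^3 .$$

Equations (12) and (13) therefore give $\Phi(0)=O(\epsilon)$. With $W=h_0'(w_0)$, and with $\phi=0$ in case (a), we also have

$$\Phi'(0)x=(1-T_0W)(2\phi\cos\theta+v)+O(\epsilon\|x\|).$$

*Step 5: a right inverse.* Given $f\in Y_e$, set

$$2\phi\cos\theta+v=f+a(X)\sin\theta+b(X)\cos\theta,$$

where $a$ is odd and $b$ is even. By Eq. (13), we may replace $2W\sin^2\theta$, $2W\cos^2\theta$ and $2W\sin\theta\cos\theta$ by their averages over $\theta$, at a cost $O(\epsilon)$. We obtain $\Phi'(0)x=f+O(\epsilon\|f\|)$, provided that

$$\mathcal L_aa=2Wf\sin\theta,\qquad \mathcal L_bb=2Wf\cos\theta, \tag{14}$$

and that $a$, $b-2\phi$ and their derivatives have norms $O(\|f\|)$ in $Y$. The operators, each with a bounded null solution $\psi$, are:

| Case | $\mathcal L_a$ (odd functions) | $\psi$ | $\mathcal L_b$ (even functions) | $\psi$ |
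|---|---|---|---|---|
| (a) | $-\partial_X^2+1-2\,\mathrm{sech}^2$ | $\mathrm{sech}$ | $-\partial_X^2+1-6\,\mathrm{sech}^2$ | $\mathrm{sech}\,\tanh$ |
| (b) | $-\partial_X^2+4-6\,\mathrm{sech}^2$ | $\mathrm{sech}^2$ | $-\partial_X^2-2\,\mathrm{sech}^2$ | $\tanh$ |

On $X\ge0$, variation of constants solves each equation in (14) with a function that is $O(\|f\|e^{-X/2})$, together with its derivative. For three of the operators this holds because the homogeneous solutions grow and decay at rate $1$ or $2$. For $-\partial_X^2-2\,\mathrm{sech}^2$, the second solution is $X\tanh X-1$. We then integrate over $X'>X$, where the kernel and its $X$ derivative are $O(1+X'-X)$.

In each case $\psi$ has the opposite parity to the one required. Adding a multiple of $\psi$ thus enforces $a(0)=0$ or $b'(0)=0$, and we extend to $X<0$ by parity. When $\psi=\tanh$, this multiple is $2\phi$.

This gives a uniformly bounded approximate right inverse of $\Phi'(0)$. A Neumann series turns it into an exact one, $\Gamma$. The map $f\mapsto f-\Phi(\Gamma f)$ is then a contraction on a ball of radius $C\epsilon$ in $Y_e$. Its fixed point gives $\Phi(x)=0$ with $x=O(\epsilon)$.

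Lemma 2 now provides the lattice solution, with $u=y+O(y^3)$. Since $\sigma^ne^{i\theta}=e^{i(\kappa_*c_mt-k_*n)}$, the stated formulas follow. In case (b), the limiting wavetrains have charge profiles $\epsilon\rho\,p(\phi\pm\theta)$. ∎

### C. Bright soliton on a ring

For other carriers, and for small $g$, resonances remain. They can be avoided on a ring of suitable length, the geometry used in the simulations of Ref. [4]. We keep the assumptions on $q$ from Sec. III B.

For $k\in(0,\pi)$, redefine

$$c_*=-\omega'(k),\qquad \kappa_*=\omega(k)/c_*,\qquad \Theta(k)=k+\kappa_* .$$

The function $\omega''=\omega^5[3-(g+2)\cos k-\cos^2k]$ has exactly one zero in $(0,\pi)$. Away from it, there is exactly one other $k'\in(0,\pi)$ with the same group velocity as $k$. We call $k$ *admissible* if, for some integer $p\ge1$, the set $(2\pi/p)\mathbb Z$ contains $\Theta(k)$ but not $\Theta(k')$. The first requirement is the commensurability that defines a traveling breather [8].

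**Theorem 3.** *For every $g>0$, the admissible carriers are dense in $(0,\pi)$. Let $k$ be admissible with $PQ>0$, let $\epsilon$ be small, and put $c=c_*+P\epsilon^2/\kappa_*$. There are an integer $L\in[\epsilon^{-2},C\epsilon^{-2}]$ and a smooth solution of Eq. (1) with $V_{n+L}=-V_n$ such that*

$$U_n=2\epsilon\rho\,\mathrm{sech}\big(\epsilon(n+ct)\big)\cos\big((\omega+P\epsilon^2)t-kn\big)+O(\epsilon^2),$$

*uniformly for all $t\in\mathbb R$ and $|n+ct|\le L/2$.*

*Proof. Step 1: density.* Regard $k$ and $k'$ as functions of $\tau=1/c_*$. Then $d\Theta(k)/d\tau=\omega(k)$ and $d\Theta(k')/d\tau=\omega(k')$. So $\Theta(k')$ is a smooth function of $\Theta(k)$, with slope $\omega(k')/\omega(k)$. This slope has a nonzero derivative, because $k$ and $k'$ move in opposite directions at nonzero rates.

Take three consecutive points of $(2\pi/p)\mathbb Z$ near a given value of $\Theta(k)$. The second difference of $\Theta(k')$ at these points is nonzero and $O(p^{-2})$. For large $p$ it cannot belong to $(2\pi/p)\mathbb Z$, so one of the three points is admissible.

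*Step 2: the equation.* We seek $U_n=u(\xi,n)$, with $\xi=n+ct$. We take $u$ even under $(\xi,n)\to(-\xi,-n)$, of period $p$ in $n$, and of antiperiod $L\in p\mathbb Z$ in $\xi$. The modes are $e^{i(\kappa\xi-\alpha n)}$, with $\kappa\in(2\mathbb Z+1)\pi/L$ and $\alpha\in(2\pi/p)\mathbb Z$ modulo $2\pi$. With $S=S(\alpha-\kappa)$, we will solve

$$\hat u=R\,\widehat{N(u)},\qquad R=\frac{c^2\kappa^2S}{\Delta}=-\frac S{g+S}+\frac S{(g+S)\Delta},\qquad \Delta=1-c^2\kappa^2(g+S). \tag{15}$$

Suppose $u$ is a small continuous solution and $\Delta\neq0$ on all modes. Then $\hat V=-c^2\kappa^2(1-e^{i(\kappa-\alpha)})\widehat{N(u)}/\Delta$ defines a weak solution of Eq. (1) with $V_{n-1}-V_n=u$. The bracket in Eq. (1) is continuous, hence so is $V$. On a finite ring the bracket is a locally invertible smooth function of $V$, so $V$ is smooth by induction.

At $c=c_*$, a positive root of $\Delta$ is multiple only if $\alpha-\kappa$ equals $k$ or $k'$ modulo $2\pi$. In that case $\alpha$ equals $\Theta(k)$ or $\Theta(k')$, respectively. Admissibility leaves only the double roots $\pm(\kappa_*,\Theta(k))$. For our value of $c$, near $(\kappa_*,\Theta(k))$,

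$$\Delta=\frac{\omega''}{\omega}\big[(\kappa-\kappa_*)^2+\epsilon^2\big]+O\big(|\kappa-\kappa_*|^3+\epsilon^3\big).$$

So $d\epsilon^2R$ has four complex poles, with the locations and residues found in Step 1 of Theorem 2. Its other poles in a thin strip are real and simple, and lie at a fixed finite number $M$ of points $\kappa_i$.

By Dirichlet's approximation theorem, one of the first $4^M$ multiples $L$ of $p\lceil\epsilon^{-2}\rceil$ puts every $L\kappa_i/2\pi$ within $1/4$ of an integer. Then $|1+e^{i\kappa_iL}|\ge\sqrt2$, and no mode is resonant.

*Step 3: the kernel.* The periodic term of $R$ in Eq. (15) is a bounded operator in the sup norm. Call the other term $R_1$; it is $O(\kappa^{-2})$. For each $\alpha$, integrate $R_1e^{i\kappa\xi}/(1+e^{i\kappa L})$ around the strip. For $0\le\xi\le L$ this gives

$$\frac1L\sum_\kappa R_1e^{i\kappa\xi}=i\sum_z\frac{e^{iz\xi}\,\mathrm{Res}_zR_1}{1+e^{izL}}+O\big(e^{-b\xi}+e^{-b(L-\xi)}\big),$$

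where $z$ runs over the poles. The complex poles give the antiperiodic extension of the kernel in Theorem 2, and the real poles give bounded terms. Hence

$$d\epsilon^2R=T_0+r+B,\qquad\|rf\|_\infty\le C\epsilon\|f\|_\infty,\qquad\|Bf\|_\infty\le C\epsilon^2\|f\|_{L^1(0,L)} .$$

Here $T_0$ is given by Eq. (12), with $\theta=\kappa_*\xi-\Theta(k)n$ and with the arguments of $E$ averaged over $n$ modulo $p$.

*Step 4: the solution.* With $u=\epsilon\rho w$, Eq. (15) reads $w=d\epsilon^2R\,h_\epsilon(w)$, where now $h_\epsilon=\frac23w^3+O(\epsilon^2w^5)$. Let $w_0$ be the antiperiodic sum of translates of $2\,\mathrm{sech}X\cos\theta$. Their overlaps are exponentially small, since $\epsilon L\ge1/\epsilon$. We work in the sup norm.

Since $\|h_\epsilon(w_0)\|_{L^1}=O(1/\epsilon)$, the residual of $w_0$ is $O(\epsilon)$, as in Step 4 of Theorem 2. For $w=w_0+v$ with $\|v\|_\infty=O(\epsilon)$, the contribution of $B$ to the derivative has norm $O(\epsilon^2(\epsilon^{-1}+L\epsilon^2))=O(\epsilon)$. The derivative is thus $1-T_0W+O(\epsilon)$ on this ball.

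In case (a) of Eq. (14), $W$ decays like $e^{-2|X|}$, so $Wf\in Y$ for every bounded $f$. We solve Eq. (14) with its right sides averaged over $n$, and we sum the translates of $a\sin\theta+b\cos\theta$ antiperiodically. This gives a uniformly bounded approximate right inverse. The same Neumann series and contraction then give $w=w_0+O(\epsilon)$. ∎

### D. Extreme waves on an oscillating background

The decoupled mode also supplies a background. Adding $A\cos(t/\sqrt g+\theta_0)$ to every $V_n$ leaves $U_n$ unchanged and preserves Eq. (1). At the speed $c_m$, this oscillation is locked to the soliton, because $t/\sqrt g=m\pi c_mt$.

Take $F$ from Theorem 1, and normalize its sign and position so that $F(0)=\max|F|$. Then, for every $A>0$,

$$V_n(t)=(-1)^{mn}F(n+c_mt)+A\cos(t/\sqrt g)$$

is an exact solution. At each node the voltage approaches the same harmonic signal of amplitude $A$ as $t\to\pm\infty$. At $t=-n/c_m$ it reaches the height $A+F(0)$.

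The ratio of peak to background can therefore be any number above $1$, including the Peregrine value $3$, and the wave never breaks up. It is a moving analogue of the Kuznetsov–Ma soliton. Unlike the Peregrine soliton, it is not localized in the whole $(n,t)$ plane.

## IV. CONCLUSIONS AND FUTURE CHALLENGES

We have proved that the nonlinear LH transmission line supports exact moving solitons. At the speeds $1/(m\pi\sqrt g)$ and above the threshold $g_m$, the one unavoidable resonance is harmless. For the lattice of Ref. [4], this gives exponentially localized solitons for every $g>g_1\approx0.80$, with amplitude at least $\sqrt{g/g_1-1}$. Near each threshold, the NLS bright soliton continues to an exact solution if the capacitance increases with voltage. The NLS dark soliton does so if the capacitance decreases, as it does for BST. For every $g$, including $g=0.056$, the bright soliton also has an exact all-time counterpart on long rings for a dense set of focusing carriers. We do not claim that these ring solutions are free of tails.

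Several questions remain. We have not addressed the stability of these solutions, nor the continuation of the dark solitons to large amplitude. For $g<g_1$, a tail-free soliton of the form (3) would have to satisfy additional resonance conditions, and we do not know whether this ever happens. We have also not constructed an exact Peregrine wave. Finally, it would be useful to know whether a similar decoupling occurs in composite right/left-handed lines.
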